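# Loading law and long-range Ising order for heavy–light bosonic mixtures in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive analytically which particle numbers produce an Ising antiferromagnet in a two-component hard-core Bose gas on a square lattice with harmonic confinement of curvature $w$. For wide traps and strong repulsion we prove that the Mott region is an XXZ magnet whose magnetization $m$ is an explicit function of $wN_a$ and $wN_b$. For a Mott core, $m=(N_a-N_b-4\pi t_a/w)/(N_a+N_b-4\pi t_a/w)$. For strong hopping asymmetry and low positive temperature we prove antiferromagnetic long-range order on an open wedge of populations, which contains $|m|\le 1/20$ in the Ising regime. The order requires neither fine tuning nor a majority of the light component.

---

Two bosonic species in an optical lattice can emulate a quantum magnet. At unit total filling, virtual tunneling generates an anisotropic exchange interaction [1]. If one species is much heavier than the other, this interaction favors the Ising antiferromagnet (AF), or double checkerboard (2CB). Its phase boundaries and critical temperature in the uniform system are known from Quantum Monte Carlo simulations [2].

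Experiments, however, take place in a trap and at fixed particle numbers. Guglielmino, Penna and Capogrosso-Sansone [3] simulated this situation for one set of hard-core couplings. They found 2CB cores and rings, an approximate scaling in $wN_a$ and $wN_b$, and antiferromagnetism only when the light component is the majority. Mean-field and dynamical mean-field calculations also give ordered cores and rings [4,5], with an outer shell of light particles [5,6]. The rigorous results known to us concern uniform systems. They include checkerboard order in the asymmetric Hubbard model [7,8], segregation of its fermionic species [9], and Néel order in the symmetric model [10].

This leaves open what the loading condition is, how much error it tolerates, and whether the pattern seen in a finite trap is true long-range order. Here we answer these questions at strong coupling. We first justify the scaling of Ref. [3] for all couplings. We then obtain the shell structure in closed form, and finally prove long-range order. The last two steps are asymptotic and make no quantitative claim at the couplings simulated in Ref. [3].

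We consider hard-core bosons $a$ (light) and $b$ (heavy) on $\mathbb Z^2$, with

$$
H=-\sum_{\langle xy\rangle}\big(t_a a_x^\dagger a_y+t_b b_x^\dagger b_y+{\rm h.c.}\big)+U\sum_x n_x^an_x^b ,\qquad U>0,
$$

and write $t=t_a$, $r=t_b/t_a\in[0,1)$. The trap adds $w\sum_x|x|^2(n^a_x+n^b_x)$. Let $\rho_w$ be the canonical Gibbs state at temperature $T>0$. The wide-trap limit is $w\to0$ with $wN_\alpha/\pi\to\nu_\alpha>0$, and we put $\nu=\nu_a+\nu_b$.

Let $p(\mu,h)$ be the pressure of the uniform Hamiltonian $H-\mu N+hN_b$, so that $\mu_a=\mu$ and $\mu_b=\mu-h$. Exchanging particles and holes gives

$$
p(\mu,h)=p(U-\mu,-h)+2\mu-h-U. \tag{1}
$$

An *equilibrium state* is a translation-invariant state $\omega$ that minimizes the grand-canonical free energy density. Equivalently, its relative entropy with respect to the Gibbs state $G_B$ of a box $B$ satisfies $S(\omega_B\|G_B)=o(|B|)$. We use the standard thermodynamics of lattice gases [11], including equivalence of ensembles and upper semicontinuity of the mean entropy. We also use strict convexity of the pressure at $T>0$ [12], and the inequality

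$$
\rho(F)\le S(\rho\|G)+\ln G(e^F). \tag{2}
$$

Antiferromagnetic order is measured by

$$
\mathcal M(\omega)=\lim_{\ell\to\infty}\omega(M_\ell^2)^{1/2},\qquad M_\ell=\ell^{-2}\sum_{x\in[1,\ell]^2}(-1)^{x_1+x_2}(2n^b_x-1).
$$

By the spectral theorem, the limit exists and equals the infimum over $\ell$. The quantity $\mathcal M^2$ is the weight of the Bragg peak at $(\pi,\pi)$.

Our first result is a local-density theorem in the spirit of Ref. [13], together with a statement about balanced mixtures.

**Theorem 1.** *For any couplings there is a unique pair $(\mu_0,h)$ such that*

$$
\nu=p(\mu_0,h),\qquad \nu_b=\int_{-\infty}^{\mu_0}n_b(\mu)\,d\mu,\qquad n_b(\mu)\in-\partial_hp(\mu,h). \tag{3}
$$

*Every sequence $w\to0$ has a subsequence along which*

$$
\frac w\pi\sum_x\chi(w|x|^2)\,\rho_w(A_x)\to\int_0^\infty\chi(v)\,\omega_v(A)\,dv
$$

*for all local $A$, with translates $A_x$, and all continuous $\chi$ of compact support. For almost every $v$, $\omega_v$ is an equilibrium state at $(\mu_0-v,h)$, and one may take $n_b(\mu_0-v)=\omega_v(n^b)$ in (3). If $\nu_a=\nu_b\to\infty$, then $\mu_0\to\infty$ and $h\to0$.*

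*Proof.* The kinetic energy of species $\alpha$ is at least $-4tN_\alpha$. Hence

$$
\max(0,\mu_a,\mu_b)\le p\le T\sum_\alpha\ln\big(1+e^{(\mu_\alpha+4t)/T}\big).
$$

Thus $\Phi(\mu_0,h)=\int_{-\infty}^{\mu_0}p\,d\mu$ is finite, and $\Phi-\nu\mu_0+\nu_bh$ is strictly convex and coercive. Equation (3) characterizes its minimizer.

The minimality condition provides a profile of equilibrium densities with integrals $\nu_a,\nu_b$. Truncate its exponentially small tail and approximate it from below by a step function. Fill large boxes with canonical Gibbs states at these densities, and put the few remaining particles on empty sites outside. This trial state shows that the free energy $F_w$ obeys

$$
F_w-\mu_0N+hN_b\le-\pi\Phi/w+o(1/w).
$$

For the opposite bound, tile the lattice with $\ell\times\ell$ boxes $B$. Replace the trap in each box by its minimum $v_B$, and remove the bonds between boxes. Averaged over the $\ell^2$ tilings, the removal costs at most $CtN/\ell$. Subadditivity of entropy gives, on average,

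$$
F_w-\mu_0N+hN_b\ge\sum_B\big[TS(\rho_{w,B}\|G_B)-\ell^2p_\ell(\mu_0-v_B,h)\big]-CtN/\ell .
$$

Here $G_B$ and $p_\ell$ are the Gibbs state and pressure of the box at chemical potential $\mu_0-v_B$. Therefore the tiling average of $w\sum_BS(\rho_{w,B}\|G_B)$ vanishes as $w\to0$ and then $\ell\to\infty$.

Compactness yields translation-invariant limit states $\omega_v$. Convexity of relative entropy and Fatou's lemma show that they are equilibrium states for almost every $v$. Equation (2), with $F$ the particle number in a box, shows that no particles escape to $v=\infty$.

Finally let $\nu_a=\nu_b$ and $u_0=\mu_0-h/2$. Then $h$ minimizes the convex function

$$
\Psi(h)=\int_{-\infty}^{u_0}\big[p(u+h/2,h)-p(u,0)\big]\,du .
$$

Each density decays exponentially as its own chemical potential tends to $-\infty$, uniformly in the other one. So $\nu_a=\nu_b\to\infty$ forces both chemical potentials, and hence $u_0$, to diverge. By (1), the integrand is invariant under $(u,h)\to(U-u,-h)$. Thus $\Psi$ converges to an even, strictly convex function, and its minimizer tends to zero. ∎

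A large balanced mixture therefore tunes itself to the particle–hole symmetric point $\mu_a=\mu_b=U/2$ on some circle, whatever the hopping asymmetry.

We now turn to strong coupling. Put $J=(t_a^2+t_b^2)/U$ and $T=\theta J$. Let $P(\mu)$ be the zero-temperature pressure of the light component alone. It vanishes for $\mu\le-4t$, equals $\mu$ for $\mu\ge4t$, and satisfies $P(\mu)-P(-\mu)=\mu$. For $\nu>4t$ define $\hat\mu$ by $P(\hat\mu)+P(\hat\mu-U)=\nu$, and set

$$
m=\frac{\nu_a-\nu_b-D}{L},\qquad D=P\big(\min\{4t,\,U-\hat\mu\}\big),\qquad L=\min\{\hat\mu,\,U-4t\}-4t. \tag{4}
$$

Let $f(k)$ be the pressure, at temperature $\theta$, of the XXZ model

$$
H_{\rm XXZ}(k)=-\sum_{\langle xy\rangle}\Big[\mathbf 1(s_x\ne s_y)+\frac{2r}{1+r^2}\big(\sigma_x^+\sigma_y^-+{\rm h.c.}\big)\Big]+k\sum_xs_x ,
$$

where $s_x\in\{0,1\}$ and $\sigma_x^\pm$ raise and lower $s_x$. Its magnetization $1+2\partial f(k)$ is odd and strictly increasing in $k$.

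**Theorem 2.** *Fix $r<1$, $\theta>0$ and $\eta>0$, and let $U\to\infty$. The $\nu_\alpha$ may depend on $U$, provided $\nu-4t$ stays above a positive constant and $m\to\bar m\in(-1,1)$. Then $\mu_0-\hat\mu\to0$, and $h/J$ tends to the unique $k$ with $\bar m\in1+2\partial f(k)$. Uniformly in the local chemical potential $\mu=\mu_0-v$, the following hold.*

- *Outer shell, $\mu\le4t-\eta$: the heavy density tends to $0$.*
- *Mott region, $4t+\eta\le\mu\le U-4t-\eta$: sites become singly occupied, and every limit state is an equilibrium state of $H_{\rm XXZ}(k)$ with $s_x=n_x^b$.*
- *Inner region, $\mu\ge U-4t+\eta$: the heavy density tends to $1$.*

*The average of $1-2n_b$ over the radii with $4t<\mu<U-4t$ tends to $\bar m$.*

Equation (4) distinguishes three typologies.

*Mott core*, $4t<\nu\le U-4t$. The core has radius $\sqrt{(\nu-4t)/w}$, and

$$
m=\frac{N_a-N_b-4\pi t_a/w}{N_a+N_b-4\pi t_a/w}. \tag{5}
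$$

*Mott ring around a partly filled center*, $U-4t<\nu<U+8t$. The center holds a heavy Mott insulator and a light gas. The offset $D$ falls from $4t$ to $0$ as $\nu$ grows.

*Mott ring around a doubly filled center*, $\nu\ge U+8t$. Here

$$
m=\frac{w(N_a-N_b)}{\pi(U-8t_a)}. \tag{6}
$$

The offset in (5) arises because the light gas expels the heavy particles. The next lemma establishes this for every $t_b<t_a$. Let $E(\Omega)$ be the ground energy of the light component alone on a finite set $\Omega$, including the term $-\mu N$.

**Lemma 1.** *For $\mu<4t$ there are $\ell$ and $c>0$ with the following property. On every square $\Lambda$ tiled by $\ell\times\ell$ blocks, the compression to states without double occupancy satisfies*

$$
H-\mu N\ge E(\Lambda)+(1-r)\,cN_b .
$$

*For $\mu\ge4t$ the inequality holds with $c=0$.*

*Proof.* Write $H=rH_1+(1-r)H_0$, where $t_b=t$ in $H_1$ and $t_b=0$ in $H_0$. The energy $E(\Omega)$ is the minimum, over probability distributions $\phi$ on configurations, of the convex functional

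$$
\mathcal E(\phi)=-2t\sum_{X\leftrightarrow X'}\sqrt{\phi(X)\phi(X')}-\mu\sum_X|X|\,\phi(X).
$$

The first sum runs over pairs related by one hop. By Cauchy–Schwarz, forgetting the species labels cannot raise the energy. Hence $H_1-\mu N\ge E(\Lambda)$.

With the heavy particles frozen on $\Lambda\setminus\Omega$, the ground energy of $H_0-\mu N$ is $E(\Omega)-\mu|\Lambda\setminus\Omega|$. This is at least $E(\Lambda)$, as one sees by filling $\Lambda\setminus\Omega$ with light particles. For $\mu<4t$, choose $\ell\ge2$ with $4t\cos\frac\pi{\ell+1}>\mu$. We claim that, for some $c'>0$,

$$
E(\Omega\cup Q)\le E(\Omega)-\mu|Q\setminus\Omega|-c'
$$

for every $\Omega$ and every block $Q\not\subset\Omega$. At least $N_b/\ell^2$ blocks contain a heavy particle. Adding them one at a time then proves the lemma with $c=c'/\ell^2$.

Suppose the claim fails along a sequence $\Omega_j$. Extend the ground distribution on $\Omega_j$ by filling $Q\setminus\Omega_j$. The resulting $\phi_j$ minimize $\mathcal E$ on $\Omega_j\cup Q$ up to $o(1)$. Along a subsequence, their marginals on $Q$ converge to some $\bar\phi$, under which a certain site $x\in Q$ is always occupied.

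Let $\xi\leftrightarrow\xi'$ be configurations of $Q$ with $\bar\phi(\xi')=0$. Mix $\phi_j$, with weight $\delta$, with the product of its outside marginal and the uniform distribution on $Q$. The hop $\xi\leftrightarrow\xi'$ contributed $o(1)$ to the energy. It now contributes at most

$$
-2t\sqrt{\delta(1-\delta)2^{-|Q|}}\;\bar\phi(\xi)+o(1).
$$

By convexity the other terms rise by at most $C\delta$, since taking the marginal can only lower the hopping energy outside $Q$. Small $\delta$ forces $\bar\phi(\xi)=0$.

Every configuration of $Q$ with a hole is connected by hops to one with $x$ empty. So $\bar\phi$ is concentrated on the full configuration. Replacing the state in $Q$ by the one-hole ground state then lowers the energy by at least $4t\cos\frac\pi{\ell+1}-\mu-o(1)$. This is a contradiction. ∎

In the Mott region we use the conjugation method of Ref. [7]. Label each site by $s_x=n_x^b$ and by $q_x=(n_x^a+n_x^b-1)^2$, and call the site *charged* if $q_x=1$. Put $\varepsilon=t/U$. Split the hopping as $V_0+V_++V_-$ according to the change in the number $N_d$ of doubly occupied sites.

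**Lemma 2.** *For small $\varepsilon$ there is a translation-invariant, finite-range, anti-Hermitian $R$, of size $O(\varepsilon)$ per site, such that*

$$
e^R(H-\mu N+hN_b)e^{-R}=\sum_x(u_xq_x-\mu)+JH_{\rm XXZ}(h/J)+V_0+\sum_{n\ge2}K^{(n)}. \tag{7}
$$

*Here $u_x=\mu$ if $s_x=0$, $u_x=U-\mu$ if $s_x=1$, and $H_{\rm XXZ}$ acts on $s$ at fixed $q$. Each $K^{(n)}$ is a sum of terms supported on connected sets of at most $n+1$ sites, with total norm at most $U(C\varepsilon)^n$ at any site. The terms of $K^{(2)}$ and $K^{(3)}$ conserve $\sum q_x$. Those of $K^{(2)}$ vanish when their support is uncharged.*

*Proof.* Take $R=R_1+R_2+R_3$, with $R_n$ of order $\varepsilon^n$ and $R_1=(V_+-V_-)/U$. Any order-$n$ term $K$ that changes $N_d$ by $j\neq0$ is cancelled by including $K/(jU)$ in $R_n$. All terms conserve $N_a$ and $N_b$. So those that conserve $N_d$ also conserve $\sum q_x$.

A commutator with $R_j$ adds at most $j$ sites to a support. The number of nonzero $i$-fold commutators per site is at most $C^i\,i!$, and the exponential series divides by $i!$. This gives the bounds on supports and norms.

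The surviving second-order part is $[V_+,V_-]/U$. Its terms involving two different bonds vanish on uncharged configurations. On a single uncharged bond with $s_x\neq s_y$, it has diagonal element $-J$ and exchange element $-2t_at_b/U$. It vanishes on an uncharged bond with $s_x=s_y$. This is the bond term of $JH_{\rm XXZ}$, and we put the difference on charged bonds into $K^{(2)}$. ∎

In a box, this conjugation differs from (7) only by boundary terms. It therefore preserves the pressure and maps equilibrium states to equilibrium states. It changes each local observable by $O(\varepsilon)$ in norm.

*Proof of Theorem 2.* Suppose first that $h/J$ converges.

At bounded $\mu$, compare an equilibrium state with the ground state of the light component alone. Since $T,h\to0$, every limit state has no double occupancy and has energy density at most $-P(\mu)$. Lemma 1 gives $p\to P$, and $n_b\to0$ if $\mu<4t$. The far tail is negligible because $\int_{-\infty}^{-5t}n_b\,d\mu\le p(-5t,h)\to0$. Equation (1) gives the corresponding statements for the inner region.

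In the Mott region, $V_0\ge-4t\sum q_x$ and $\pm K^{(2)}\le CJ\sum q_x$. The higher orders are $O(\varepsilon J)$ per site. Up to this error, (7) is bounded below by

$$
\sum_x\big(\tfrac12\eta q_x-\mu\big)+JH_{\rm XXZ},
$$

with equality on uncharged states. The charges add at most $T\ln(1+e^{-\eta/2T})=o(J)$ to the pressure. Hence $p=\mu+Jf(h/J)+o(J)$ and the charge density vanishes. By subadditivity and upper semicontinuity of entropy, the limiting spin states are XXZ equilibrium states.

Together these statements give $p=P(\mu)+P(\mu-U)+o(1)$ uniformly in $\mu$. Equation (3) then yields $\mu_0-\hat\mu\to0$ and

$$
\nu_b=(\hat\mu-U+4t)_++L\bar n_b+o(1), \tag{8}
$$

where $\bar n_b$ is the mean heavy density over $4t<\mu<U-4t$. Using $P(y)-y=P(-y)$, definition (4) can be rewritten as

$$
\nu_b=(\hat\mu-U+4t)_++L(1-m)/2 .
$$

Thus $1-2\bar n_b\to\bar m$.

It remains to show that $h/J\to k$. Fix $k'>k$ and choose $\mu_0'$ with $p(\mu_0',Jk')=\nu$. By (8) and strict convexity of $f$, the corresponding $\nu_b'$ is smaller than $\nu_b$ for large $U$. Monotonicity of $\partial\Phi$ gives $(\nu_b-\nu_b')(h-Jk')\le0$, so $h\le Jk'$. The argument for $k'<k$ is symmetric. ∎

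Convergence of local states does not imply long-range order at finite $U$. We now prove that order. Set $\lambda_0=18.9$.

**Theorem 3.** *There are absolute constants $C_0,r_0,\theta_0>0$ such that the following holds for $r\le r_0$ and $0<\theta\le\theta_0$. Put $k_*=4-C_0r-\theta\ln\lambda_0$ and $m_*=1+2f'_-(k_*)$, where $f'_-$ is the left derivative. Then $m_*>0$, and in the setting of Theorem 2:*

*(i) If $|\bar m|<m_*$, then for every $\eta>0$ and all sufficiently large finite $U$,*

$$
\mathcal M(\omega_v)\ge\tfrac1{10}
$$

*at almost every radius where $\min(\mu,U-\mu)\ge(4+C_0r+\eta)t$.*

*(ii) If $\theta$ and $r/\theta$ are small enough (the Ising regime), then $m_*>1/20$.*

*(iii) If $|\bar m|>2/3$, then $\mathcal M\to0$ in the Mott region as $U\to\infty$ and then $\theta,r/\theta\to0$.*

The proof rests on a contour estimate that holds up to nearly the saturation field, and for every equilibrium state.

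**Lemma 3.** *With the constants of Theorem 3 and $U\ge U_0(\eta)$, assume*

$$
|h|\le(k_*-\eta)J,\qquad \min(\mu,U-\mu)\ge(4+C_0r+\eta)t .
$$

*Then every equilibrium state has $\mathcal M\ge1/10$.*

*Proof.* By (1) we may take $h\ge0$. Let $H'$ consist of the terms of (7) supported in a box $B$, plus the Ising bonds to a fixed checkerboard outside $B$. Let $\langle\cdot\rangle$ be its Gibbs state. We combine Dobrushin's shift [14] with the energy–entropy inequality [15],

$$
T\langle A^\dagger A\rangle\ln\frac{\langle A^\dagger A\rangle}{\langle AA^\dagger\rangle}\le\langle A^\dagger[H',A]\rangle . \tag{9}
$$

*Contour weights.* Call a bond broken if its two spins are equal. Label it $a$ if they are $0$ and $b$ if they are $1$. A contour $\gamma$ is a connected component of the dual edges of broken bonds, together with its labels. A family $\Gamma$ of contours, with $|\Gamma|_a$ and $|\Gamma|_b$ edges of the two kinds, has weight

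$$
z(\Gamma)=z_a^{|\Gamma|_a}z_b^{|\Gamma|_b},\qquad z_a=\lambda_0^{-1/4}<\tfrac12 .
$$

The small constant $z_b$ is fixed below. Let ${\rm int}\,\Gamma$ be the set of sites enclosed an odd number of times.

Each contour is a closed trail that turns at every vertex of degree four. Indeed, pair the edges by turns at such vertices, and merge distinct circuits by switching the pairing where they meet. A turn preserves the label, and a straight step changes it. Weighted trails are thus bounded by powers of

$$
\begin{pmatrix}2z_a&z_b\\ z_a&2z_b\end{pmatrix},
$$

whose spectral radius is below $1$ for small $z_b$. So the total weight of contours through a given vertex is finite, and it decays exponentially in their length.

A contour with only $a$ labels turns at every step (compare Ref. [16]). It has $4j$ edges, alternately horizontal and vertical, and encloses at most $j^2$ sites. There are $\binom{2j}j^2$ closed step sequences that begin horizontally, and each contour gives $4j$ different ones. Summing over such contours up to translation,

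$$
\sum_\gamma|{\rm int}\,\gamma|\,z(\gamma)\le\sum_{j\ge1}\frac j4\binom{2j}j^2\lambda_0^{-j}\le\frac1{4\pi}\sum_{j\ge1}\Big(\frac{16}{\lambda_0}\Big)^j<0.44 .
$$

By dominated convergence we can fix $z_b<z_a$ so that the sum over all contours is below $0.445$.

*The probability bound.* Let $\mathbb P(\Gamma,Y)$ be the probability that all contours of $\Gamma$ are present and all sites of $Y\subset B$ are charged. We call the sites of $Y$ marked. We claim that

$$
\mathbb P(\Gamma,Y)\le z(\Gamma)\,\zeta^{|Y|},\qquad\zeta=\varepsilon^{9/8}. \tag{10}
$$

Choose $(\Gamma,Y)$ to maximize the ratio of the two sides, and let $\mathbb P>0$ be its probability. For every other pair,

$$
\mathbb P(\Gamma',Y')\le\mathbb P\;\frac{z(\Gamma')}{z(\Gamma)}\,\zeta^{|Y'|-|Y|}. \tag{11}
$$

It suffices to prove (10) for the maximizing pair.

*Erasing the event.* First set $q=0$ on $Y$. Then choose a lattice direction $e$ and consider each maximal run $x_1,\dots,x_n$ of $W={\rm int}\,\Gamma$ along $e$. Move the contents of $x_i$ to $x_{i+1}$ for $i<n$, and discard the old contents of $x_n$. At $x_1$, put $q=0$ and the opposite of its old spin.

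This removes at least $|\Gamma|$ broken bonds. Along $e$, each run loses exactly its two broken end bonds. For a transverse bond $xy$ there are three cases.

- If $x,y\notin W$, the bond is unchanged.
- If $x,y,x-e,y-e\in W$, it becomes a copy of a distinct old bond inside $W$.
- Otherwise the plaquette of these four sites is centered on $\Gamma$, so its broken bonds are exactly those of $\Gamma$. The map then flips whichever of $x,y$ lie in $W$, and $xy$ ends up unbroken.

Each run changes $N_b$ by $1-s_{x_1}-s_{x_n}$. Summed over the four directions, the total change is $|\Gamma|_a-|\Gamma|_b$. We choose $e$ so that the change is at most a quarter of this. The on-site and Ising energies then decrease by at least

$$
(J-h/4)|\Gamma|_a+(J+h/4)|\Gamma|_b+\min(\mu,U-\mu)\,|Y|. \tag{12}
$$

The discarded spins are determined by the labels. Once the list $\tau$ of discarded values of $q$ is specified, the map is therefore injective and defines a partial isometry $A_\tau$. The sum $\Pi=\sum_\tau A_\tau^\dagger A_\tau$ projects onto our event.

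By (11), each entry of $\tau$ equals $1$ with conditional probability at most $\zeta$. Hence the entropy of $\tau$ is $o(1)|\Gamma|$, where $o(\cdot)$ refers to $\varepsilon\to0$. Summing (9) over $\tau$ and using $\langle A_\tau A_\tau^\dagger\rangle\le1$, we get

$$
T\,\mathbb P\ln\mathbb P\le\sum_\tau\langle A_\tau^\dagger[H',A_\tau]\rangle+o(J)\,|\Gamma|\,\mathbb P. \tag{13}
$$

*The quantum terms.* Let $Z$ consist of $Y$ and the corners of all plaquettes centered on $\Gamma$. Let $K_X$ be any local term of $H'$ other than the on-site and Ising terms, with support $X$. If $X\cap Z=\emptyset$, then $A_\tau K_X=K_{X'}A_\tau$, where $X'=X+e$ inside $W$ and $X'=X$ outside. These terms cancel in (13). What remains are terms $A_\tau^\dagger K_XA_\tau$ with $X$ meeting $Z\cup(Z+e)$, and terms $\Pi K_X$ with $X$ meeting $Z$.

A term of the first kind, summed over $\tau$, contributes at most $\|K_X\|\,\mathbb P$. For $V_0$ and $K^{(2)}$ there is an additional factor $C\zeta$ from (11), because any charge left after the map was unmarked. Since $t\zeta=o(J)$, these terms total at most

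$$
\big(CrJ+o(J)\big)\big(|\Gamma|+|Y|\big)\,\mathbb P .
$$

For the second kind, expand $K_X$ in matrix elements between configurations $\xi,\xi'$ of $X$. Let them carry $q$ and $q'$ charges, and put $j=|X\cap Y|\le q$. By (11), the part of our event with $\xi$ on $X$ has probability at most $\mathbb P\,\zeta^{q-j}$.

Its image under $\xi\to\xi'$ has probability at most $C^{|X|}\,\mathbb P\,\zeta^{q'-j}$. To see this, specify the family $\mathcal G$ of further contours that touch a plaquette with a corner in $X$. The replacement turns $\Gamma\cup\mathcal G$ into a definite family of weight at most $z_b^{-4|X|}z(\Gamma)z(\mathcal G)$. Now apply (11) and use $\sum_{\mathcal G}z(\mathcal G)\le C^{|X|}$.

Cauchy–Schwarz for the Gibbs density matrix therefore gives

$$
|\langle\Pi K_X\rangle|\le C^{|X|}\,\|K_X\|\;\mathbb P\,\max\zeta^{(q+q')/2-j}, \tag{14}
$$

where the maximum runs over nonzero matrix elements with $q\ge j$. The contributions, divided by $\mathbb P$, are as follows.

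- Spin exchange and $K^{(3)}$ conserve charge. They give at most $(CrJ+o(J))(|\Gamma|+|Y|)$.
- Terms of $V_0$ and $K^{(2)}$ without a marked site gain a factor $\zeta$, and give $o(J)|\Gamma|$.
- Light hopping in $V_0$ at a marked site moves the charge and leaves all spins unchanged. Cauchy–Schwarz and (11) give at most $t$ per bond, hence $4t|Y|$.
- Heavy hopping and $K^{(2)}$ at marked sites give at most $C(rt+J)|Y|$.
- Orders $n\ge4$ give $o(J)|\Gamma|$ without marked sites. With marked sites they give at most $|Y|\,U\sum_{n\ge4}(C\varepsilon)^n\zeta^{-(n+1)/2}=O(t\varepsilon^{3/16})|Y|$.

Inserting these bounds and (12) into (13), we obtain

$$
\begin{aligned}
T\ln\mathbb P\le{}&-\big[J-h/4-CrJ-o(J)\big]|\Gamma|_a-\big[J+h/4-CrJ-o(J)\big]|\Gamma|_b\\
&-\big[\min(\mu,U-\mu)-4t-Crt-o(t)\big]|Y| .
\end{aligned}
$$

Take $C_0=4C$. Choose $r_0,\theta_0$ so that $k_*>0$ and $Cr_0+\theta_0\ln(1/z_b)\le1/2$. For large $U$, the three brackets exceed $T\ln(1/z_a)$, $T\ln(1/z_b)$ and $T\ln(1/\zeta)$, respectively. This proves (10).

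*From contours to order.* Fix $\ell$. Put $g(\gamma)=|{\rm int}\,\gamma|$ if $|\gamma|\le\ell$, and $g(\gamma)=\ell^2|\gamma|$ otherwise. Let $F$ be the sum of $g$ over all contours present.

In an $\ell\times\ell$ square that is not cut by a long contour, the staggered spin is constant outside the interiors of short contours. Consequently $|M_\ell|$, averaged over the squares in $B$, is at least $1-2(1+o(1))F/|B|$ as $B$ grows.

Expanding $e^{\kappa F}$ as a product over contours and using (10),

$$
\ln\langle e^{\kappa F}\rangle\le|B|\,(1+o(1))\sum_\gamma z(\gamma)\big(e^{\kappa g(\gamma)}-1\big).
$$

The sum runs over contours up to translation and converges for small $\kappa>0$.

An equilibrium state $\omega'$ of (7) has relative entropy $o(|B|)$ with respect to $\langle\cdot\rangle$. Apply (2) to $\kappa F$, let $B$ grow, and then let $\kappa\to0$. This gives

$$
\omega'(|M_\ell|)\ge1-2\sum_\gamma g(\gamma)z(\gamma).
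$$

For large $\ell$ the right side exceeds $0.11$. Undoing the conjugation changes $M_\ell$ by $O(\varepsilon)$ in norm, uniformly in $\ell$. Hence $\mathcal M\ge1/10$. ∎

*Proof of Theorem 3.* Since $k_*>0$, strict convexity gives $m_*>0$. If $|\bar m|<m_*$, the limiting field of Theorem 2 satisfies $|k|<k_*$. Theorem 1 and Lemma 3, the latter with a smaller $\eta$ if necessary, prove (i).

Write $k=4-\theta\ln\lambda$. The diagonal part of $H_{\rm XXZ}/\theta$ is

$$
\frac2\theta\sum_{\langle xy\rangle}s_xs_y-\ln\lambda\sum_xs_x ,
$$

and the remainder is $O(r/\theta)$ per site. As $\theta,r/\theta\to0$, the function $f/\theta$ thus converges to the pressure of the hard-square lattice gas with activity $\lambda$. The field $k_*$ corresponds to $\lambda\to\lambda_0$.

On every 4-regular graph, the density of the hard-core gas is at most $\lambda(1+\lambda)^3/[2(1+\lambda)^4-1]$ [17]. Applying this to tori and using convexity,

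$$
\liminf m_*\ge\frac{2(19.9)^3-1}{2(19.9)^4-1}>0.0502 .
$$

This proves (ii).

For (iii), take $\bar m>2/3$ by symmetry. A hard-square site whose neighbors are empty is occupied with probability $\lambda/(1+\lambda)$. The density $n$ therefore obeys $n\ge(1-4n)\lambda/(1+\lambda)$, that is, $n\ge\lambda/(1+5\lambda)$. Since $0<(1-\bar m)/2<1/6$, every limiting activity lies in $(0,1)$.

By the variational principle, the limiting spin distribution is a hard-square Gibbs measure. This measure is unique for $\lambda<27/16$ [18], so it is mixing and has $\mathcal M=0$. As an infimum of continuous functions of the state, $\mathcal M$ is upper semicontinuous. This proves (iii). ∎

Since $n^a=1-n^b$ in the Mott region up to a vanishing error, the light component occupies the complementary sublattice. The ordered state is thus the 2CB phase.

These results put the observations of Ref. [3] in context. A 2CB core requires enough excess light atoms to fill the outer shell, which explains the light majority found there. By (6), however, this requirement disappears once the center is doubly filled. Theorem 3 then gives a 2CB ring for balanced mixtures, and even for a heavy majority.

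The loadings in Fig. 1 of Ref. [3] all have $\nu<6t_a$, well below $U+8t_a=13.7t_a$. Theorem 1 applies at those couplings and shows that much larger balanced clouds approach the half-filled point at some radius. That this point is ordered at $t_b=0.15t_a$, $U=5.7t_a$ remains a numerical result [2]. Equation (5) should not be used quantitatively there: the simulated core has $w(N_a-N_b)/\pi\approx2.4t_a$, against the asymptotic offset $4t_a$.

For experiments in the strongly coupled Ising regime, Theorem 3 gives simple sufficient windows. A core is ordered when

$$
\frac{19}{21}\le\frac{N_a-4\pi t_a/w}{N_b}\le\frac{21}{19},
$$

which tolerates an error of about $\pm10\%$ in $N_b$. For $w=0.0025t_a$ and $N_b=2000$, this formula gives $6840\lesssim N_a\lesssim7230$. A ring around a doubly filled center is ordered when

$$
|N_a-N_b|\le\frac{\pi(U-8t_a)}{20\,w}.
$$

The constant $1/20$ is conservative. Numerical estimates place the hard-square transition at density $0.368$ [19], which suggests a true edge near $|m|\approx0.26$. We have not proved this value.

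In conclusion, we have obtained a closed-form loading law for the Mott region of a trapped heavy–light Bose mixture, and proved that it carries Ising long-range order over a finite range of populations. The thresholds on $U/t_a$, $t_b/t_a$ and $T/J$ are not evaluated numerically. The order is established with $w\to0$ taken first, so domains that grow with the cloud are not excluded. Soft-core mixtures and the location of the transition between $|m|=1/20$ and $2/3$ remain open.

---

[1] L.-M. Duan, E. Demler and M. D. Lukin, Phys. Rev. Lett. **91**, 090402 (2003); A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003).

[2] Ş. G. Söyler, B. Capogrosso-Sansone, N. V. Prokof'ev and B. V. Svistunov, New J. Phys. **11**, 073036 (2009); B. Capogrosso-Sansone *et al.*, Phys. Rev. A **81**, 053622 (2010).

[3] M. Guglielmino, V. Penna and B. Capogrosso-Sansone, arXiv:1105.5293.

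[4] U. Shrestha, arXiv:1009.5630.

[5] Y. Li, M. R. Bakhtiari, L. He and W. Hofstetter, arXiv:1105.4886.

[6] A. Sotnikov, M. Snoek and W. Hofstetter, arXiv:1301.1691.

[7] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); N. Datta, R. Fernández and J. Fröhlich, arXiv:math-ph/9809007.

[8] R. Kotecký and D. Ueltschi, arXiv:cond-mat/9804047.

[9] D. Ueltschi, arXiv:math-ph/0311049.

[10] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[11] R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton, 1979); O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997).

[12] H. Roos, Commun. Math. Phys. **36**, 263 (1974).

[13] C. Marchioro and E. Presutti, Commun. Math. Phys. **27**, 146 (1972).

[14] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).

[15] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); G. L. Sewell, Commun. Math. Phys. **55**, 53 (1977).

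[16] A. Blanca, Y. Chen, D. Galvin, D. Randall and P. Tetali, Combin. Probab. Comput. **28**, 1 (2019).

[17] E. Davies, M. Jenssen, W. Perkins and B. Roberts, J. London Math. Soc. **96**, 47 (2017).

[18] D. Weitz, in *Proceedings of the 38th ACM Symposium on Theory of Computing* (2006), p. 140.

[19] R. J. Baxter, I. G. Enting and S. K. Tsang, J. Stat. Phys. **22**, 465 (1980).
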